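\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\items}{\mathcal{M}}
\newcommand{\EMMS}{\mathsf{EMMS}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\E}{\mathbb{E}}

\title{Maximin Shares Under General Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents care about who receives each item, the counterpart of the maximin-share is the \emph{extended-maximin-share} ($\EMMS$) of Ghodsi, Saleh, and Seddighin. Their approximation guarantee concerns network externalities, where a single influence weight applies to all the items. We study their general model, in which the utility of an agent is an arbitrary nonnegative additive function of the item--recipient pairs.

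First, we show that in this model no positive fraction of $\EMMS$ can be guaranteed, even with three items and arbitrarily weak externalities.

Next, we show that a mild condition removes the obstacle. Call $j$ a \emph{stranger} to $i$ if $i$ gains nothing from the items given to $j$. If each of the $n$ agents has $C\log n$ strangers, for an absolute constant $C$, then a constant-factor $\EMMS$ allocation exists and can be found in expected polynomial time. This holds although the share itself is NP-hard to approximate within any factor. The order $\log n$ is optimal.

Finally, without any condition, we show that the worst-case number of agents who must be denied an $\alpha$ fraction of their share is $\Theta(\alpha n+\sqrt n)$.
\end{abstract}

\section{Introduction}

Suppose that a university divides new equipment among $n$ laboratories. A laboratory benefits from a microscope placed next door, from a server placed with any of its collaborators, and from a freezer only if it owns it. Whose gain is also its own gain thus depends on the item. What can every laboratory be promised?

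Without externalities, a standard answer is the maximin-share ($\MMS$) of Budish \cite{budish}: the value that an agent secures by forming $n$ bundles and choosing last. A constant fraction of it can always be guaranteed \cite{pw}. Ghodsi, Saleh, and Seddighin \cite{gss,ssg} carried this notion over to positive externalities. In their \emph{extended-maximin-share} ($\EMMS$), the agent forms $n$ bundles and an adversary hands one to each agent.

They defined the share in a \emph{general externalities} model, and showed that cut and choose attains it for two agents. For more agents they turned to \emph{network externalities}, where agent $i$ enjoys a fixed fraction $w_{j,i}$ of her value for whatever $j$ receives. There they obtained an $\alpha/2$-$\EMMS$ allocation when all the agents are $\alpha$-self-reliant, that is, $w_{i,i}\ge\alpha\sum_j w_{j,i}$. The example above lies outside this model. To our knowledge, it has been open whether any positive fraction of $\EMMS$ can be guaranteed in the general model.

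Our answer has two parts. \textbf{First}, no positive fraction can be guaranteed, and self-reliance does not help. \textbf{Second}, the failure requires agents who benefit from almost everybody. Once every agent is unaffected by logarithmically many others, a constant fraction can be guaranteed, whatever the remaining externalities are.

\subsection{Our Results and Techniques}

Call $j$ a \emph{stranger} to $i$ if $i$ gains nothing from any item given to $j$. Our main result (Theorem \ref{main}) is that there are absolute constants $c,C>0$ such that a $c$-$\EMMS$ allocation exists whenever every agent has at least $\min\{3n/5,\,C\ln n\}$ strangers. Agents need not prefer owning an item, and they may rank the recipients differently for every item.

The logarithm cannot be improved. With $z\le\ln n-1$ strangers per agent, the best guarantee is at most $8n^{-1/(2z+2)}$, which tends to zero if $z=o(\log n)$. The guarantee is exactly zero up to $z$ of order $\log n/\log\log n$ (Theorem \ref{threshold}).

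The positive result starts from the dual of the adversary's assignment problem, which separates the agents into two kinds. A \emph{narrow} agent can be satisfied through a single recipient. A \emph{wide} agent collects her utility from many item--recipient pairs, and is likely to be satisfied if a small fraction of the items is scattered at random. The difficulty is that the narrow agents may have nothing to spare: nearly $n$ of them may compete for the same $n$ items. We therefore scatter items in a way that also serves narrow agents. The key estimate (Lemma \ref{overdraft}) shows that, for any fixed valuation, the value consumed rarely exceeds the number of agents served by much. The agents who remain unsatisfied can then be served from the leftover items.

The constants that this proof gives are poor, and we have not optimized them. For sparse influences we have a simple explicit bound: if each agent is affected by at most $d\le 2n/5$ agents, a $1/(5d)$-$\EMMS$ allocation exists (Theorem \ref{sparse}).

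\subsubsection*{Additional Results}

For instances with no condition on strangers, we determine the trade-off between the approximation ratio and the number of agents who obtain it. All but $O(\alpha n+\sqrt n)$ agents can be given $\alpha\cdot\EMMS$, and this is tight for every $\alpha\in(0,1]$ (Theorem \ref{exceptions}). We also settle the problem, raised in \cite{gss}, of approximating an agent's optimal partition in the general model: it is NP-hard even to decide whether her share is positive (Theorem \ref{hard}).

Proofs that do not appear in the main text are in the appendix.

\subsection{Related Work}

Without externalities, Procaccia and Wang \cite{pw} show that $\MMS$ allocations may fail to exist, and guarantee a factor of $2/3$. Huang and Zhou \cite{hz} guarantee $7/9$. Feige and Grinberg \cite{fg} and Lin et al.\ \cite{lin} show that the optimal factor tends to $1$ as $n$ grows. Hosseini and Searns \cite{hs} study guarantees for a fraction of the agents, and Ezra and Garbuz \cite{eg} give the full $\MMS$ to all but $o(n)$ agents. By Theorem \ref{exceptions}, the latter has no analogue under general externalities, even for a constant fraction of the share.

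The closest work to ours is \cite{gss,ssg}. Its guarantee also covers complete influence graphs with self-reliant agents, which our main theorem does not. Mishra et al.\ \cite{mpg} study externalities that do not depend on which other agent receives an item, and ask which approximations of $\MMS$ are possible under general externalities. Br\^anzei et al.\ \cite{bpz} treat externalities in cake cutting. For indivisible items, Aziz et al.\ \cite{assw} define relaxations of envy-freeness, and Connor et al.\ \cite{connor} show that the best attainable one is envy-freeness up to $\Theta(\sqrt n)$ items. The general model is a case of public decision making \cite{cfs}, for which relaxations of proportionality are known \cite{cfs,assw}.

We borrow several tools. Separating large items from small ones is standard for $\MMS$ \cite{amns}. Our certificates build on the truncated proportional share of Babaioff et al.\ \cite{bef}. Sampling at a low rate and dropping conflicts is the idea behind contention resolution schemes \cite{cvz}. Our last phase uses the rounding of \cite{lst,bd}.

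\section{Model}

There is a set $\items$ of indivisible items and a set $[n]=\{1,\dots,n\}$ of agents. An allocation $A=(A_1,\dots,A_n)$ is a partition of $\items$ into possibly empty bundles.

\subsection{Modeling the Externalities}

If item $b$ is given to agent $j$, whom we call its \emph{recipient}, then agent $i$ gains $V_{j,i}(b)\ge0$. All functions on items are extended additively to sets. The utility of agent $i$ is
\[
U_i(A)=\sum_j V_{j,i}(A_j).
\]
Since the values are nonnegative, a partial allocation can be completed without hurting anybody.

\begin{definition}
Agent $j$ is a \emph{stranger} to agent $i$ if $V_{j,i}(b)=0$ for every item $b$.
\end{definition}

\subsection{Fairness Criteria}

The extended-maximin-share \cite{gss} of agent $i$ is
\[
\EMMS_i=\max_{P}\ \min_{\pi}\ \sum_{k=1}^n V_{\pi(k),i}(P_k),
\]
where $P$ ranges over the partitions of $\items$ into $n$ possibly empty bundles and $\pi$ over the permutations of $[n]$. An allocation is $\alpha$-$\EMMS$ if $U_i(A)\ge\alpha\cdot\EMMS_i$ for all $i$.

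Subtracting $\min_k V_{k,i}(b)$ from every $V_{j,i}(b)$ lowers $U_i(A)$ and $\EMMS_i$ by the same nonnegative amount. Our positive results therefore remain true if a stranger is only required to yield this minimum for every item.

\section{Model Evaluation}

In this section we show what the general model rules out. We use two kinds of valuations.

A \emph{tie} $(b,b',Q)$, where $Q\subseteq[n]$, values $b$ at $1$ when its recipient is in $Q$, and $b'$ at $1$ when its recipient is outside $Q$. All other values are $0$. The bundle $\{b,b'\}$ is worth $1$ wherever it goes, so an agent with this valuation has share at least $1$. The tie is \emph{broken} if $b$ goes outside $Q$ and $b'$ goes inside $Q$, in which case it yields $0$.

An \emph{objector} to a set $Q$ of agents, with respect to a set $B$ of at most $n$ items, gains $1$ for each item of $B$ whose recipient is outside $Q$, and nothing else. Putting these items in distinct bundles shows that her share is at least $|B|-|Q|$.

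Ties force items to stay together, and objectors force them apart.

\begin{observation}\label{zero}
For every $\varepsilon>0$ there is an instance with three items that has no $\alpha$-$\EMMS$ allocation for any $\alpha>0$, although $V_{i,i}(b)\ge(1-\varepsilon)\sum_jV_{j,i}(b)$ for all $i$ and $b$.
\end{observation}

An agent who holds $z+1$ ties on disjoint items keeps a positive share even if she has $z$ strangers. Choosing these ties at random gives the following bound.

\begin{theorem}\label{threshold}
For all sufficiently large $n$ and every integer $0\le z\le\ln n-1$, there is an instance with values in $\{0,1\}$ in which every agent has at least $z$ strangers and no allocation is $8n^{-1/(2z+2)}$-$\EMMS$. If $z+1\le\ln n/(3\ln\ln n)$, then no allocation in this instance is $\alpha$-$\EMMS$ for any $\alpha>0$.
\end{theorem}

\section{Computing $\EMMS$}

In the network model, a greedy partition approximates the share within a factor of two \cite{gss}. Nothing similar is possible here.

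\begin{theorem}\label{hard}
Deciding whether $\EMMS_i>0$ is NP-hard, even with values in $\{0,1\}$.
\end{theorem}

We work instead with computable upper bounds on the share. They come from the next lemma, which takes the place of the sorted-sum formula available in the network model.

\begin{lemma}\label{stair}
For every agent $i$ there are a partition $O_1,\dots,O_n$ of $\items$, an ordering $j_1,\dots,j_n$ of the agents, and numbers $t_1,\dots,t_n\ge0$ with $\sum_s t_s\ge\EMMS_i$, such that
\[
V_{j_\ell,i}(O_k)\ge t_s\qquad\text{whenever }\ell\le s\text{ and }k\le n+1-s.
\]
\end{lemma}

\begin{definition}
A \emph{certificate} for agent $i$, of \emph{width} $s\in[n]$ and \emph{height} $\tau>0$, is a set $J$ of $s$ agents such that the truncated values $v_{j,i}(b)=\min\{1,V_{j,i}(b)/\tau\}$ satisfy
\[
v_{j,i}(\items)\ge n+1-s\qquad\text{for all }j\in J.
\]
Its \emph{mean} is $\mu=\frac1n\sum_{j\in[n]}v_{j,i}(\items)$.
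\end{definition}

A certificate contains no stranger to $i$, and its mean satisfies
\begin{equation}\label{mean}
\mu\ \ge\ \frac{s(n+1-s)}{n}\ \ge\ \frac12\min\{s,\,n+1-s\}.
\end{equation}

\begin{lemma}\label{cert}
Let $t_1,\dots,t_n$ be as in Lemma \ref{stair}.
\begin{enumerate}
\item[(a)] If $t_s>0$, there is a certificate of width $s$ and height $t_s$.
\item[(b)] Let $I\subseteq[n]$ lie in $[1,\frac{n+1}2]$ or in $[\frac{n+1}2,n]$, with $\sum_{s\in I}t_s>0$. Then some certificate with width in $I$ has $\tau\mu\ge\frac12\sum_{s\in I}t_s$.
\item[(c)] For each width, a certificate of maximum height can be found in polynomial time, if there is any certificate of that width. It also maximizes $\tau\mu$ for that width.
\end{enumerate}
\end{lemma}

\section{$\alpha$-$\EMMS$ Allocation Problem}

Our main result is the following.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that every instance in which each agent has at least $\min\{3n/5,\,C\ln n\}$ strangers admits a $c$-$\EMMS$ allocation. Such an allocation can be found in expected polynomial time.
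\end{theorem}

We begin with two tools. The first is a known rounding result.

\begin{lemma}[\cite{lst,bd}]\label{round}
Let $f_1,\dots,f_k$ be nonnegative additive functions on a set $\items'$, and let $x_1,\dots,x_k\ge0$ be weights with sum at most $1$. In polynomial time one can find disjoint sets $B_i\subseteq\items'$ with $f_i(B_i)\ge x_if_i(\items')-\max_{b\in\items'}f_i(b)$.
\end{lemma}

The second separates the agents who must be given a large item from those who can wait. Once a certificate is chosen for agent $i$, we denote its data by $J_i,s_i,\tau_i,\mu_i$ and $v_{j,i}$. Given $\Lambda\ge1$, put
\[
u_{j,i}(b)=\min\{1,(4\Lambda+1)v_{j,i}(b)\}.
\]
We say that $b$ is \emph{big for $i$ at $j$} if $j\in J_i$ and $u_{j,i}(b)=1$.

\begin{lemma}\label{split}
Any set of agents with certificates can be split in polynomial time into \emph{rigid} and \emph{flexible} agents so that the following holds, where $n-n_0$ is the number of rigid agents.
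\begin{enumerate}
\item[(a)] Every flexible agent $i$ has some $j\in J_i$ with $u_{j,i}(\items)\ge n+\Lambda n_0$.
\item[(b)] Every rigid agent $i$ has at least $n-n_0/4-5(s_i-1)/4$ big items at each $j\in J_i$.
\end{enumerate}
\end{lemma}

Together with Hall's theorem, these tools already handle sparse influences.

\begin{theorem}\label{sparse}
Let $d$ be an integer with $1\le d\le2n/5$. If every agent has at least $n-d$ strangers, then a $1/(5d)$-$\EMMS$ allocation exists and can be found in polynomial time.
\end{theorem}

To obtain a ratio that does not depend on $d$, we use the \emph{Propose and Repair} algorithm ($\PR$). Fix
\[
\theta=1/10,\qquad p=1/20000,\qquad S=10^7,\qquad\Lambda=8.
\]
These constants satisfy $\mu e^{-p\mu/8}\le1/100$ for all $\mu\ge S/2$. Until the proof of Theorem \ref{main}, we assume that $n$ exceeds a sufficiently large absolute constant and that every agent has at least $(32/p)\ln n$ strangers.

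\subsection{Propose and Repair Algorithm ($\PR$)}

\paragraph{Targets.}
The \emph{score} of a certificate is $2S\tau$ if its width is at most $S$, and $8\tau\mu$ otherwise. Every agent chooses a certificate of maximum score, using Lemma \ref{cert}(c). An agent with no certificate has share zero and needs nothing.

The chosen score is at least $\EMMS_i$. If $\sum_{s\le S}t_s\ge\EMMS_i/2$, this follows from Lemma \ref{cert}(a). Otherwise, the indices $s>S$ on one side of $(n+1)/2$ contribute at least $\EMMS_i/4$, and Lemma \ref{cert}(b) applies.

Call agent $i$ \emph{narrow} if $s_i\le S$ and \emph{wide} otherwise. Her \emph{target} is
\[
\sum_j u_{j,i}(A_j)\ge1\quad\text{if she is narrow},\qquad
\sum_j v_{j,i}(A_j)\ge p\mu_i/8\quad\text{if she is wide}.
\]
These targets give utility at least $\tau_i/33$ and $p\tau_i\mu_i/8$, respectively. Both amounts are at least $\EMMS_i/(66S)$.

Apply Lemma \ref{split} to the narrow agents. Thus $n_0$ counts the flexible agents, the wide agents, and those with no certificate. For each agent with a certificate, fix a recipient $j(i)\in J_i$. For a flexible agent, take the one in Lemma \ref{split}(a).

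\paragraph{Couples and anchors.}
Join two rigid agents by an edge if their sets $J_i$ intersect, and take a maximal matching. Its edges are the \emph{couples}. The unmatched rigid agents of width $1$ are the \emph{anchors}. Let there be $n_c$ couples and $n_a$ anchors. The unmatched rigid agents have pairwise disjoint sets $J_i$. Hence anchors have distinct recipients, and $n_a+2(n-n_0-2n_c-n_a)\le n$, that is,
\begin{equation}\label{count}
n-n_a\le4n_c+2n_0.
\end{equation}

For each anchor $i$, fix a set $G_i$ of items that are big for her at $j(i)$, with $n-n_0/4\le|G_i|\le n$. Her \emph{options} are the singletons of $G_i$, and her recipient is $j(i)$.

For each couple, fix a recipient that lies in both certificates. Each member has at least $3n/4-2S\ge\lceil2n/3\rceil$ big items there. Choose exactly $\lceil2n/3\rceil$ of them for each member, forming sets $G$ and $G'$. The options of the couple are the singletons of $G\cap G'$ and the pairs of an arbitrary perfect matching between $G\setminus G'$ and $G'\setminus G$. These are $\lceil2n/3\rceil$ disjoint sets, and each contains a big item for both members.

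\medskip
The algorithm has three phases. We count a rigid agent as \emph{served} only when a big item is allocated on her behalf.

\paragraph{Phase 1: propose.}
Make the following independent random proposals, in order. A proposal is \emph{executed} if all its items are still unallocated, and is dropped otherwise.
\begin{enumerate}
\item[(i)] Every anchor and every couple proposes at most one of its options, each with probability $\theta/n$, to be given to its recipient. If the proposal is executed, the anchor, or both members of the couple, are served.
\item[(ii)] Every item $b$ is proposed to at most one recipient, each eligible recipient having probability $p/n$. Recipient $j$ is eligible unless $j=j(i)$ for an anchor $i$ with $b\in G_i$.
\end{enumerate}
A wide agent who has not met her target after this phase is \emph{unlucky}.

\paragraph{Phase 2: serve the rigid agents.}
Sort the unserved rigid agents $i$ in nondecreasing order of their number of unallocated big items at $j(i)$. In this order, serve each of them by giving one such item to $j(i)$.

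\paragraph{Phase 3: repair.}
Apply Lemma \ref{round} to the set $\items'$ of remaining items. A flexible agent $i$ takes part with function $u_{j(i),i}$ and weight $1/(2n_0)$. An unlucky agent $i$ takes part with function $v_{j(i),i}$ and weight $4\mu_i/n_0$. Give each resulting set $B_i$ to $j(i)$, and allocate what is left arbitrarily.

\medskip
A run \emph{fails} if an agent finds no item in Phase 2, if the weights in Phase 3 sum to more than $1$, or if some target is missed at the end.

\subsection{Controlling the Overdraft}

In Phase 1, a proposal contains at most two items, and the probabilities with which a given item is proposed sum to at most $\theta+p\le1/8$. The next lemma shows that conflicts then cost little.

\begin{lemma}\label{conflict}
Consider a sequence of independent proposals, with item sets $T_1,T_2,\dots$ of size at most two, executed as in Phase 1. Suppose that $\sum_k\Pr[b\in T_k]\le1/8$ for every item $b$. Let the reward $Y_k\in[0,1]$ be a function of the $k$th proposal, with $Y_k=0$ if $T_k=\emptyset$. Then the total reward $W$ of the executed proposals satisfies
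\[
\E e^{-W}\le\exp\Big(-\frac14\sum_k\E Y_k\Big).
\]
\end{lemma}

For a wide agent $i$, let a proposal of $b$ to $j$, made by an anchor or in step (ii), have reward $v_{j,i}(b)$. Give the proposals of couples reward $0$. Every pair $(b,j)$ is proposed by an anchor or in step (ii) with probability at least $p/n$, so the expected rewards sum to at least $p\mu_i$. Markov's inequality gives
\begin{equation}\label{unlucky}
\Pr[i\text{ is unlucky}]\le e^{p\mu_i/8}e^{-p\mu_i/4}=e^{-p\mu_i/8}.
\end{equation}

We next bound what Phase 1 consumes. For $f:\items\to[0,1]$, define the \emph{overdraft}
\[
Z_f=f(\text{items allocated in Phase 1})-(\text{number of agents served in Phase 1}).
\]
Step (ii) creates overdraft. It does so only at recipients with no anchor, whose number is bounded by \eqref{count}, or with items outside an anchor's set $G_i$. In both cases step (i) provides a saving. A couple serves two agents, usually at a cost below two. If $f(\items)$ is about $n$ and $f$ has much value outside $G_i$, then the items of $G_i$ are cheap for $f$.

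\begin{lemma}\label{overdraft}
Let $f:\items\to[0,1]$ be fixed before Phase 1, and let $R\ge0$ satisfy $f(\items)\le n+R$. Then
\[
\E e^{2Z_f}\le\exp\Big(\frac{R+n_0}{100}-\frac{n_c}{400}\Big).
\]
\end{lemma}

\begin{proof}
Give an option $T$ the reward $1-f(T)$ if an anchor proposes it, and $1-f(T)/2$ if a couple does. Let $W$ be the total reward executed in step (i), and let $X$ be the total $f$-value proposed in step (ii). Then $Z_f\le X-W$, and $X$ and $W$ are independent. Put
\[
H=\frac1n\sum_{\text{anchors }i}\big(|G_i|-f(G_i)\big)\ge0.
\]

The options of a couple are disjoint, so their rewards sum to at least $2n/3-(n+R)/2=n/6-R/2$. Since $n_c\le n/2$, the expected rewards in step (i) sum to at least $\theta(H+n_c/6-R/4)$. By Lemma \ref{conflict},
\[
\E e^{-2W}\le\E e^{-W}\le\exp\Big(-\frac H{40}-\frac{n_c}{240}+\frac R{160}\Big).
\]

The recipient of anchor $i$ is eligible for items of total value
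\[
f(\items)-f(G_i)\le R+n_0/4+|G_i|-f(G_i).
\]
Any other recipient is eligible for items of total value at most $n+R$. Summing over the recipients and using \eqref{count},
\[
\E X\le p\,(R+n_0/4+H+n-n_a)\le p\,(R+H+4n_c+3n_0).
\]
As $X$ is a sum of independent variables in $[0,1]$, we have $\E e^{2X}\le e^{(e^2-1)\E X}\le e^{7\E X}$. Multiply the two bounds. The coefficients of $H$, $n_c$, $R$ and $n_0$ in the exponent are, respectively,
\[
7p-\tfrac1{40}\le0,\qquad 28p-\tfrac1{240}\le-\tfrac1{400},\qquad 7p+\tfrac1{160}\le\tfrac1{100},\qquad 21p\le\tfrac1{100}.\qedhere
\]
\end{proof}

In what follows, $o(1)$ denotes a quantity that tends to zero as $n$ grows, uniformly over the instances.

\begin{lemma}\label{phase2}
Phase 2 serves all the remaining rigid agents with probability at least $2/3-o(1)$.
\end{lemma}

\begin{proof}
Let $n'$ be the number of unserved rigid agents after Phase 1. For every rigid agent $i$, served or not, let her \emph{deficit} $D_i$ be $n'$ minus her number of unallocated big items at $j(i)$ at that time. Let $f$ be the indicator of her big items at $j(i)$, restricted to $n$ of them if there are more. Phase 1 allocates $Z_f+n-n_0-n'$ of these items. By Lemma \ref{split}(b),
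\[
D_i\le Z_f+n-n_0-f(\items)\le Z_f-3n_0/4+5(s_i-1)/4.
\]
Lemma \ref{overdraft} with $R=0$ now gives, for every $y$,
\begin{equation}\label{deficit}
\Pr[D_i\ge y]\le\exp\Big(-2y+3(s_i-1)-\frac{n_0+n_c}{400}\Big).
\end{equation}
Deficits are integers, and an agent with $D_i\le0$ finds an item wherever she stands in the order. We consider two cases.

\textbf{First}, suppose that $n_0+n_c\ge n/8$. By \eqref{deficit} and a union bound, with probability $1-o(1)$ no deficit is positive, and Phase 2 succeeds.

\textbf{Second}, suppose that $n_0+n_c<n/8$. Then $n_a>n/2$ by \eqref{count}. The probability that a given anchor is served in Phase 1 or has a positive deficit is at most $\theta+e^{-2}<1/4$. By Markov's inequality, with probability at least $2/3$, more than $n_a/4>n/8$ anchors are unserved and have no positive deficit. Also, by \eqref{deficit}, all the deficits are at most $n/8$ with probability $1-o(1)$. Suppose that both events occur. An unserved agent with a positive deficit precedes all these anchors, so her position is at most $n'-n/8$. She starts Phase 2 with at least $n'-n/8$ available items, so one of them is left at her turn.
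\end{proof}

\begin{lemma}\label{success}
A run of $\PR$ fails with probability at most $1/2$.
\end{lemma}

\begin{proof}
If $n_0=0$, all the agents are rigid and Lemma \ref{phase2} suffices. Assume that $n_0\ge1$. Phase 2 uses one item per agent. Whenever it succeeds, every $f:\items\to[0,1]$ therefore satisfies
\begin{equation}\label{left}
f(\items')\ge f(\items)-(n-n_0)-Z_f.
\end{equation}
We exclude a few bad events, all determined by Phase 1.

\emph{Flexible agents.} Let $f=u_{j(i),i}$ and $R=f(\items)-n\ge8n_0$. By Lemma \ref{overdraft},
\[
\Pr[Z_f\ge R/2]\le e^{-R+(R+n_0)/100}\le e^{-7n_0}.
\]
Outside an event of probability $n_0e^{-7n_0}<0.001$, Inequality \eqref{left} gives $f(\items')\ge4n_0$ for every flexible agent. Weight $1/(2n_0)$ then yields value at least $2-1=1$ in Lemma \ref{round}. The weights of the flexible agents sum to at most $1/2$.

\emph{Weights of the unlucky agents.} A certificate contains no stranger. So if $s_i>(n+1)/2$, then \eqref{mean} gives $\mu_i\ge(16/p)\ln n$. By \eqref{unlucky}, no such agent is unlucky, except with probability $1/n$. Every other wide agent has $\mu_i\ge s_i/2>S/2$. By \eqref{unlucky} and the choice of $S$, the sum of $\mu_i$ over the unlucky ones among them has expectation at most $n_0/100$. Hence, except with probability $0.08+1/n$,
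\[
\sum_{i\text{ unlucky}}\mu_i\le n_0/8,\qquad\text{and}\qquad S<s_i\le2\mu_i\le n_0/4\quad\text{for every unlucky }i.
\]
In particular, the weights of the unlucky agents sum to at most $1/2$.

\emph{Values of the unlucky agents.} If $n_0\le4S$, the last display shows that nobody is unlucky. Otherwise, for each wide agent $i$, let $f$ be $v_{j(i),i}$ scaled down to total value $n+1-s_i$. Lemma \ref{overdraft} with $R=0$ gives $\Pr[Z_f\ge n_0/2]\le e^{-0.99n_0}$. Outside an event of probability $n_0e^{-0.99n_0}<0.001$, every unlucky agent thus has
\[
v_{j(i),i}(\items')\ge n_0/2+1-s_i\ge n_0/4.
\]
Weight $4\mu_i/n_0$ yields value at least $\mu_i-1\ge p\mu_i/8$, which meets her target.

With Lemma \ref{phase2}, the total probability of failure is at most $1/3+0.082+o(1)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an absolute constant $N$ such that, for $n\ge N$, the analysis above applies and $3n/5\ge(32/p)\ln n$. Choose $C\ge32/p$ such that $C\ln n\ge3n/5$ for $2\le n<N$.

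For $n\ge N$, repeat $\PR$ until a run does not fail. Failure can be checked in polynomial time, and the expected number of runs is at most two. The result is a $1/(66S)$-$\EMMS$ allocation. For $2\le n<N$, apply Theorem \ref{sparse} with $d=\lfloor2n/5\rfloor$; if $d=0$, all the values are zero. The case $n=1$ is trivial. Thus $c=\min\{1/(66S),1/(2N)\}$ works.
\end{proof}

\subsection{Instances Without Strangers}

By Observation \ref{zero}, an unconditional guarantee must leave some agents out. The last theorem says how many.

\begin{theorem}\label{exceptions}
Let $\alpha\in(0,1]$. Every instance has an allocation in which all but $O(\alpha n+\sqrt n)$ agents $i$ have utility at least $\alpha\cdot\EMMS_i$. Conversely, for all sufficiently large $n$, there is an instance in which every allocation leaves $\Omega(\alpha n+\sqrt n)$ agents below this utility. All the constants are independent of $\alpha$.
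\end{theorem}

The new difficulty comes from agents who need their items to stay together. We satisfy most of them at one common recipient, and scatter only a fraction $\beta$ of the items. Scattering harms $O(\beta n)$ of these agents, and it rescues all but $O(1/\beta)$ of those who dislike the common recipient. The term $\sqrt n$ arises from balancing these two quantities.

\appendix
\section{Missing Proofs}

We use two Chernoff bounds for a sum $X$ of independent variables in $[0,1]$. If $\E X\ge y$, then $\Pr[X<y/2]\le e^{-y/8}$. If $\E X\le y$, then $\Pr[X>2y]\le e^{-y/3}$.

\begin{proof}[Proof of Observation \ref{zero}]
Take $256$ agents and items $b_0,b_1,b_2$, with indices modulo $3$. Split the agents into $128$ classes of size two, labeled by the $7$-bit strings and arranged in a cycle. For each class, make one agent of the next class an objector to it, with respect to all three items. Let $Q_\ell$ consist of the agents whose label has a $1$ in position $\ell$. For each $k$ and $\ell$, give the tie $(b_k,b_{k+1},Q_\ell)$ to four further agents. This uses $128+84$ agents, each with share at least $1$. The others have zero values. Finally, raise every $V_{i,i}(b)$ to a number large enough for the stated inequality. No share decreases, and the utility of an agent who receives no item is unchanged.

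If all three items go to one class, the objector to this class receives no item and has utility $0$. Otherwise, the labels of the three recipients disagree in some position $\ell$. Then for some $k$, item $b_k$ goes outside $Q_\ell$ and $b_{k+1}$ goes inside. One of the four holders of this broken tie receives no item and has utility $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Put $k=z+1$, $h=4k$ and $\alpha=8n^{-1/(2k)}$. The items form $k$ groups of size $2h$. Cover $[n]$ by $\lceil n/h\rceil$ sets of size exactly $h$. For each group and each of these sets, create an objector to the set with respect to the group. She has $h\ge z$ strangers and share at least $h$. There are at most $n/4+k\le n/2$ objectors.

Every remaining agent receives one tie $(b,b',Q)$ in each group. The items $b,b'$ are uniform in the group, the set $Q$ is a uniform subset of $[n]$, and all choices are independent. (If $b=b'$, this item is worth $1$ at every recipient.) We then set her values at $z$ arbitrary recipients to zero. Her ties give $z+1$ disjoint bundles, one of which must go to some other recipient. So her share is at least $1$.

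Fix an allocation in which every objector has utility at least $\alpha h$. For each group and each recipient, at least $\alpha h$ items of the group go to other recipients. Two random items of a group therefore have distinct recipients with probability at least $\alpha/2$, and a random tie is broken with probability at least $\alpha/8$. Thus each holder of ties has utility $0$ with probability at least $(\alpha/8)^k=n^{-1/2}$. The probability that none of them has utility $0$ is at most $e^{-\sqrt n/2}$.

There are $n^{8k^2}\le e^{8\ln^3n}$ allocations. By a union bound, for large $n$ the ties can be chosen so that every allocation gives some objector less than $\alpha h$ or gives some holder of ties $0$. This proves the first claim.

If $k\le\ln n/(3\ln\ln n)$, then $\alpha h\le32(\ln n)^{-1/2}\le1$ for large $n$. Utilities are integers, so the objector also has utility $0$.
\end{proof}

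\begin{proof}[Proof of Theorem \ref{hard}]
We reduce from Set Splitting: given a nonempty family of subsets of $\items$, each of size two or three, decide whether $\items$ has a partition into two parts that both meet every set. This problem is NP-complete \cite[Problem SP4]{gj}. Take an agent $i$ with $V_{i,i}=0$. For each set of the family, take two agents $j$ for which $V_{j,i}$ is the indicator of that set.

Given a splitting, use its parts as two of the bundles. One of them goes to an agent other than $i$, so $\EMMS_i\ge1$.

Conversely, suppose that $\EMMS_i>0$, and take $s$ with $t_s>0$ in Lemma \ref{stair}. Agent $i$ is not among $j_1,\dots,j_s$, so $r=n+1-s\ge2$. The disjoint bundles $O_1,\dots,O_r$ meet the set of each of $j_1,\dots,j_s$, so $r\le3$. Hence at most one agent besides $i$ is missing from this list, and every set is represented in it. The partition $(O_1,\items\setminus O_1)$ is a splitting.
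\end{proof}

\begin{proof}[Proof of Lemma \ref{stair}]
Let $O$ be a partition that attains $\EMMS_i$. Then $\EMMS_i$ is the minimum cost of a perfect matching between bundles and recipients, with costs $V_{j,i}(O_k)$. By duality for the assignment problem, there are real numbers $x_k,y_j$ with $x_k+y_j\le V_{j,i}(O_k)$ and $\sum_kx_k+\sum_jy_j=\EMMS_i$. Order the bundles and the recipients so that $x_1\ge\dots\ge x_n$ and $y_{j_1}\ge\dots\ge y_{j_n}$. Put
\[
t_s=\max\{0,\ x_{n+1-s}+y_{j_s}\}.
\]
Then $\sum_st_s\ge\EMMS_i$. For $\ell\le s$ and $k\le n+1-s$, the value $V_{j_\ell,i}(O_k)$ is nonnegative and at least $x_k+y_{j_\ell}\ge x_{n+1-s}+y_{j_s}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cert}]
For every bundle $B$,
\begin{equation}\label{trunc}
\sum_{b\in B}\min\{\tau,V_{j,i}(b)\}\ge\min\{\tau,V_{j,i}(B)\}.
\end{equation}

(a) Take $J=\{j_1,\dots,j_s\}$ and $\tau=t_s$, and apply \eqref{trunc} to $O_1,\dots,O_{n+1-s}$.

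(b) Take the certificate from (a) whose height is $\tau=\max_{s\in I}t_s$. By \eqref{trunc}, the number $n\tau\mu$ is at least the sum of the entries of the matrix $\big(\min\{\tau,V_{j_\ell,i}(O_k)\}\big)_{k,\ell}$. If $I\subseteq[1,\frac{n+1}2]$, then for each $s\in I$, column $s$ has $n+1-s\ge n/2$ entries that are at least $t_s$. In the other case, row $n+1-s$ has $s\ge n/2$ such entries. Sum over these distinct columns or rows.

(c) For a fixed $j$, the function $\tau\mapsto\sum_b\min\{1,V_{j,i}(b)/\tau\}$ is continuous, nonincreasing, and tends to zero. It is linear in $1/\tau$ between consecutive item values. So the largest $\tau$ at which it is at least $n+1-s$, if there is one, can be found by sorting. Take the $s$ recipients for which this number is largest. Finally, $\tau\mu=\frac1n\sum_{j,b}\min\{\tau,V_{j,i}(b)\}$ is nondecreasing in $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
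Let $R_i=\max_{j\in J_i}u_{j,i}(\items)$. Start with all the given agents rigid. As long as some rigid agent has $R_i\ge n+\Lambda(n_0+1)$, make a rigid agent with the largest $R_i$ flexible, which increases $n_0$ by one. The last agent moved satisfies (a), and hence so do the earlier ones.

For (b), suppose that a rigid agent $i$ has $n+1-s_i-q$ big items at $j\in J_i$. We may assume that $q>0$. The other items have total $v_{j,i}$-value at least $q$, and hence total $u_{j,i}$-value at least $(4\Lambda+1)q$. Therefore
\[
n+1-s_i+4\Lambda q\le R_i<n+\Lambda(n_0+1).
\]
Since $\Lambda\ge1$, this gives $4q<n_0+s_i$. By integrality, $4q\le n_0+s_i-1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Every certificate has width at most $d$. Let each agent who has a certificate choose one of maximum height. By Lemmas \ref{stair} and \ref{cert}(a), we have $\tau_i\ge\EMMS_i/d$, and the other agents have share zero. Apply Lemma \ref{split} with $\Lambda=1$. It suffices to achieve $\sum_ju_{j,i}(A_j)\ge1$ for every rigid or flexible agent, since this gives utility at least $\tau_i/5$.

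As long as an unallocated item is big for at least two unserved rigid agents at the same recipient, give it to that recipient and declare these agents served. Suppose that this happens $k$ times. Then $n'\le n-n_0-2k$ rigid agents remain, and each available item--recipient pair is big for at most one of them.

We claim that they can be matched to distinct unallocated big items. Consider any set $X$ of them. If some member has at least $n'$ such items, Hall's condition holds for $X$. Otherwise, Lemma \ref{split}(b) gives, for every $i\in X$,
\[
n-n_0/4-5(s_i-1)/4-k<n-n_0-2k,
\]
so $k+n_0/4<5(s_i-1)/4$. Using the lemma again, agent $i$ has at least $n-5(s_i-1)/2$ unallocated big items at each of her $s_i$ recipients. Her number of available big pairs is therefore at least
\[
s_i\big(n-5(s_i-1)/2\big)=n+(s_i-1)(n-5s_i/2)\ge n.
\]
These sets of pairs are disjoint, and each item lies in $n$ pairs. So they involve at least $|X|$ items, and Hall's theorem proves the claim.

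All the rigid agents are now served with at most $n-n_0$ items. For each flexible agent, the remaining items have $u_{j,i}$-value at least $2n_0$ at the recipient $j$ of Lemma \ref{split}(a). Lemma \ref{round} with weights $1/n_0$ gives her a set of value at least $1$, which we allocate to $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conflict}]
Put $y=\sum_k\E Y_k$. Let $X_k$ equal $Y_k$ if the $k$th proposal is executed and $0$ otherwise. Let $a_k$ be its expectation conditioned on the earlier proposals. Since $e^{-2x}\le1-\frac45x$ on $[0,1]$, the conditional expectation of $e^{-2X_k}$ is at most $e^{-4a_k/5}$. Hence $\E\exp(-2W+\frac45\sum_ka_k)\le1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\E e^{-W}\le\Big(\E\exp\Big(-\frac45\sum_ka_k\Big)\Big)^{1/2}.
\end{equation}

Define $\varphi_k(b)=\E[Y_k\mathbf 1_{b\in T_k}]$ and $\varphi=\sum_k\varphi_k$. Then $\varphi(b)\le1/8$ and $\varphi(\items)\le2y$. A proposal is dropped only if it meets an earlier one. By independence, $a_k\ge\E Y_k-\sum_{\ell<k}\varphi_k(T_\ell)$. Therefore
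\[
\sum_ka_k\ge y-L,\qquad\text{where }L=\sum_\ell\varphi(T_\ell).
\]
The terms of $L$ are independent and lie in $[0,1/4]$, and $\E L\le\varphi(\items)/8\le y/4$. Since $e^{4x/5}\le1+x$ on $[0,1/4]$, we get $\E e^{4L/5}\le e^{y/4}$. By \eqref{cs},
\[
\E e^{-W}\le\exp\big(\tfrac12(-\tfrac45y+\tfrac14y)\big)\le e^{-y/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptions}, lower bound]
Let $k_0\le k\le\sqrt n$, where $k_0$ is a large constant, and put $h=\lceil n/k\rceil$ and $D=\lfloor k/8\rfloor$. Split the agents into $k$ classes of size at most $h$. There are unions of classes $Q_1,\dots,Q_D$ such that, for every ordered pair of distinct classes, at least $D/8$ of the unions omit the first class and contain the second. Indeed, uniformly random unions fail to have this property with probability at most $k^2e^{-D/32}<1$.

Take $2h$ items, one of which is called $b_0$. For each class, create $\lfloor n/(2k)\rfloor$ objectors to it with respect to all the items. Their shares are at least $h$. For each $b\ne b_0$ and each $\ell\in[D]$, create an agent with the tie $(b_0,b,Q_\ell)$. There are at most $n/2$ objectors and at most $2hD\le(n+k)/4\le n/2$ ties. Any further agents have zero values.

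Fix an allocation, and let $y$ be the number of items that go outside the class that receives $b_0$. The objectors to this class have utility $y$, and at least $yD/8$ ties are broken. Either $y<\alpha h$, or $y\ge\max\{1,\alpha h\}$. So the number of agents below $\alpha$ times their share is at least
\[
\min\big\{\lfloor n/(2k)\rfloor,\ \max\{1,\alpha h\}\cdot D/8\big\}.
\]
This is $\Omega(\sqrt n)$ for $k=\lfloor\sqrt n\rfloor$ and $\Omega(\alpha n)$ for $k=k_0$. Take the choice that gives more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptions}, upper bound]
Let $K=200$, so that $xe^{-x/8}\le1/100$ for $x\ge K/2$. Put $\beta=\max\{16K\alpha,\,n^{-1/2}\}$, and note that $1/\beta\le\beta n$. Scale every positive share to $1$. We give utility at least $\beta/(16K)\ge\alpha$ to all but $O(\beta n)$ of the agents with positive share. We may assume that $\beta\le1/(8K)$, since otherwise $n=O(\beta n)$.

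\emph{Three types.} By Lemmas \ref{stair} and \ref{cert}, we can assign to each agent with positive share one of the following types.
\begin{itemize}
\item Type 1: $\sum_{s\le K/\beta}t_s\ge1/4$. She has a certificate with $s_i\le K/\beta$ and $\tau_i\ge\beta/(4K)$.
\item Type 2: $\sum_{K/\beta<s\le(n+1)/2}t_s\ge1/4$. She has a certificate with $\tau_i\mu_i\ge1/8$ and $\mu_i\ge s_i/2>K/(2\beta)$.
\item Type 3: $\sum_{s>(n+1)/2}t_s\ge1/2$.
\end{itemize}
For an agent of type 3, let $s^*$ be the largest index with $\sum_{s\ge s^*}t_s\ge1/4$, and put $r_i=n+1-s^*$. Call the recipients $j_1,\dots,j_{s^*}$ \emph{good} for her. Each good $j$ has
\[
V_{j,i}(\items)\ge\sum_{s\ge s^*}V_{j,i}(O_{n+1-s})\ge1/4.
\]
Also $\sum_{(n+1)/2<s\le s^*}t_s\ge1/4$, so she has a certificate with $\tau_i\mu_i\ge1/8$ and $\mu_i\ge r_i/2$.

\emph{The common recipient.} Fewer than $r_i$ recipients are not good for $i$. By averaging, there is a recipient $j^*$ such that
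\begin{equation}\label{hub}
\sum_{i\text{ of type 3}:\ j^*\text{ is not good for }i}e^{-\beta r_i/16}\ \le\ \sum_{i\text{ of type 3}}\frac{r_i}ne^{-\beta r_i/16}\ \le\ \frac{16}\beta.
\end{equation}
Call an agent \emph{direct} if she has type 1, or if she has type 3 and $V_{j^*,i}(b_i)\ge\beta$ for some item $b_i$, which we fix. Give up on at most $\lceil8K\beta n\rceil$ direct agents, so that the number of remaining direct agents is $n-n_0$ with $n_0\ge8K\beta n$. From now on we consider only agents on whom we have not given up. Put $\gamma=n_0/(16n)\ge\beta$.

\emph{The random step.} Treat the items independently. With probability $\beta$, \emph{scatter} the item to a uniformly random recipient. With probability $\gamma$, give it to $j^*$. Otherwise, leave it unallocated. An agent of type 2 or 3 is \emph{unlucky} if the scattered items give her truncated value less than $\beta\mu_i/2$. This has probability at most $e^{-\beta\mu_i/8}$. If she is not unlucky, her utility is at least $\beta/16$.

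We give up on the following agents as well.
\begin{itemize}
\item Direct agents of type 3 whose item $b_i$ is scattered. Their expected number is at most $\beta n$.
\item Unlucky agents of type 3 for whom $j^*$ is not good. By \eqref{hub}, their expected number is at most $16/\beta$.
\item Agents of type 3 who are not direct, for whom $j^*$ is good, and whose utility is below $\gamma/8$. For such an agent, the items at $j^*$ are worth less than $\beta$ each and at least $1/4$ in total. So the expected number is at most $n_0e^{-\gamma/(32\beta)}=n_0e^{-n_0/(512\beta n)}\le512\beta n$.
\item Unlucky agents of type 2 with $s_i>n_0/2$. Their expected number is at most $n_0e^{-\beta n_0/32}\le32/\beta$.
\end{itemize}
With probability at least $1/2$, these are $O(\beta n)$ agents in total. By the choice of $K$ and Markov's inequality, with probability at least $0.92$ the sum of $\beta\mu_i$ over the unlucky agents of type 2 is at most $n_0/8$.

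For each agent of type 1 or 2, fix $j(i)\in J_i$, and let $f_i$ be $v_{j(i),i}$ scaled down to total value $n+1-s_i$. The random step allocates expected $f_i$-value at most $(\beta+\gamma)n\le n_0/8$. It thus allocates at most $n_0/4$ for all these agents, except with probability $ne^{-n_0/24}<0.01$, where we use $n_0\ge1600\sqrt n$. Fix an outcome in which all three events hold.

\emph{Repair.} Give every unallocated item $b_i$ of a remaining direct agent of type 3 to $j^*$. All the remaining agents of type 3 are now satisfied. Next, as long as an unserved agent $i$ of type 1 has an unallocated item with $f_i$-value at least $1/4$, serve her by giving it to $j(i)$. Suppose that $n'$ agents of type 1 remain unserved. These two steps use at most $n-n_0-n'$ items.

It remains to satisfy these $n'$ agents and the remaining unlucky agents of type 2. All of them have $s_i\le n_0/2$; for type 1 this follows from $K/\beta\le K\beta n\le n_0/8$. So the set $\items'$ of unallocated items satisfies
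\[
f_i(\items')\ge n+1-s_i-n_0/4-(n-n_0-n')\ge n'+n_0/4.
\]
Apply Lemma \ref{round} with weight $1/(2n')$ for type 1 and weight $4\beta\mu_i/n_0$ for type 2. The weights sum to at most $1$. Give each $B_i$ to $j(i)$. An agent of type 1 obtains $f_i$-value at least $1/2-1/4$. Hence every remaining agent of type 1 has utility at least $\tau_i/4\ge\beta/(16K)$. An agent of type 2 obtains $f_i$-value at least $\beta\mu_i-1\ge\beta\mu_i/2$, and hence utility at least $\beta/16$.
\end{proof}

\end{document}
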